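\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Spectral decomposition of Laurent quasi-invariants]{A direct proof of the spectral decomposition for super Jack--Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sergeev described the action of the integrals of the deformed Calogero--Moser--Sutherland problem of type $\mathfrak{gl}(n,m)$ on quasi-invariant Laurent polynomials. The generalised eigenspaces have dimensions $2^r$, and for transcendental $k$ each is the regular representation of the $r$-th tensor power of the algebra of dual numbers. We give a short proof of his theorem which stays in $n+m$ variables. It uses no Jack--Laurent symmetric functions, bipartitions or Pieri formulae, and it works for every $k\notin\mathbb Q$.
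\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The trigonometric Calogero--Moser--Sutherland (CMS) operator of type $A_{n-1}$ belongs to a commutative algebra of differential operators \cite{OP}. For a non-rational coupling parameter $k$ this algebra is diagonalisable on symmetric Laurent polynomials, with the Jack polynomials as eigenfunctions. We are concerned with the deformed version of this problem, related to the Lie superalgebra $\mathfrak{gl}(n,m)$ \cite{Deformed}, where diagonalisability fails.

Throughout, $k\in\mathbb C\setminus\mathbb Q$ and $N=n+m$. An index $i$ is \emph{even} if $1\le i\le n$ and \emph{odd} if $n<i\le N$. Put
$$
\kappa_i=\begin{cases}1,& i\le n,\\ k,& i>n,\end{cases}\qquad
w_i=\frac{k}{\kappa_i},\qquad
\partial_i=\kappa_i\,x_i\frac{\partial}{\partial x_i}.
$$
The quantum Moser matrix $L$ acts on vectors $g=(g_1,\dots,g_N)$ of functions by
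$$
(Lg)_i=\partial_ig_i-\sum_{j\ne i}w_j\frac{x_i}{x_i-x_j}(g_i-g_j),
$$
and the deformed CMS integrals are
$$
\mathcal L_qf=\sum_{i=1}^N\kappa_i^{-1}\bigl(L^q(f,\dots,f)\bigr)_i,\qquad q=0,1,2,\dots
$$
Here $\mathcal L_0$ is a scalar and $\mathcal L_2$ is the deformed CMS operator. \emph{The operators $\mathcal L_q$ commute with each other} \cite[Corollary 2.3]{Symmetric}; see also \cite{Deformed,Dunkl}. This is the integrability of the system, and it is the only fact about the system that we use without proof. Let $\mathcal D=\mathcal D_{n,m}$ be the unital algebra generated by the $\mathcal L_q$.

The algebra of \emph{quasi-invariants} $\Lambda=\Lambda^{\pm}_{n,m}$ consists of the $S_n\times S_m$-invariant Laurent polynomials $f$ in $x_1,\dots,x_N$ such that
\begin{equation}\label{quasi}
(\partial_i-\partial_j)f=0\quad\text{on } x_i=x_j,\qquad i\le n<j.
\end{equation}

Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\mathbb Z^N$, with the form $(\varepsilon_i,\varepsilon_j)=\kappa_i\delta_{ij}$. The positive odd roots are the vectors $\varepsilon_i-\varepsilon_j$ with $i\le n<j$, and they form the set $R_1^+$. A weight $\lambda=(a_1,\dots,a_n\mid b_1,\dots,b_m)\in\mathbb Z^N$ is \emph{dominant} if both sequences $a$ and $b$ are non-increasing. Set
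$$
\rho=\frac12\sum_{i=1}^n\bigl(k(2i-n-1)-m\bigr)\varepsilon_i+\frac12\sum_{j=1}^m\bigl(k^{-1}(2j-m-1)+n\bigr)\varepsilon_{n+j},
$$
$$
l^{\pm}_\alpha(\lambda)=(\lambda+\rho,\alpha)\mp\tfrac12(\alpha,\alpha),\qquad \alpha\in R_1^+.
$$
A dominant weight $\chi$ is \emph{regular} if $l^+_\alpha(\chi)\ne0$ for all $\alpha\in R_1^+$. The set of regular weights is denoted by $X^+_{reg}$. Every dominant weight $\chi$ defines a Harish-Chandra character $\theta_\chi$ of $\mathcal D$, recalled in Section 3, and $\Lambda(\chi)$ denotes the corresponding generalised eigenspace.

\begin{thm}\label{main}
Let $k\notin\mathbb Q$. Then:

$1)$ The algebra $\mathcal D$ preserves $\Lambda$, and $\Lambda=\bigoplus_{\chi\in X^+_{reg}}\Lambda(\chi)$.

$2)$ For regular $\chi$ we have $\dim\Lambda(\chi)=2^r$, where $r$ is the number of $\alpha\in R_1^+$ with $l^-_\alpha(\chi)=0$.

$3)$ The deformed power sums $p_l=\sum_i\kappa_i^{-1}x_i^l$, $l=\pm1,\pm2,\dots$, generate $\Lambda$.

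$4)$ The image of $\mathcal D$ in $\operatorname{End}\Lambda(\chi)$ is isomorphic to $\mathbb C[\varepsilon]^{\otimes r}$, where $\varepsilon^2=0$, and $\Lambda(\chi)$ is its regular representation.
\end{thm}

This is the main theorem of Sergeev's paper \cite{Sergeev}, except that part 4) is proved there only for transcendental $k$. His proof of 4) matches dominant weights with bipartitions and transfers the corresponding theorem in infinitely many variables, due to Sergeev and Veselov \cite{Special}. That theorem rests on the Jack--Laurent symmetric functions and their Pieri formula \cite{Laurent}, and on an induction with translation functors which tracks poles in a parameter $p_0$. The proof of 3) in \cite{Sergeev} relies on the analogous theorem for polynomial quasi-invariants from \cite{Deformed}. Sergeev asks for a proof of 4) that avoids the infinite-dimensional system, and we know of no earlier one.

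Our proof uses two devices. The first is to twist the quasi-invariants by $(x_1\cdots x_n)^s$. For generic $s$ the spectrum is simple, and the dual numbers appear as limits at $s=0$ of $s$ times certain projectors. The second is to compare the leading terms of one polynomial for different orders of the variables. This shows that the product of the $r$ limits is non-zero, by exhibiting one explicit coefficient with a pole of order $r$. The same comparison proves 3).

Several ingredients come from earlier work. Lemma \ref{sums} is the computation behind the Dunkl operator at infinity \cite{Dunkl}. The triangularity argument of Section 3 follows \cite{Symmetric}, and product formulae of the kind in Lemma \ref{lead} go back to Perelomov and Popov (see \cite{NS} for Jack functions). The pair of paths in Section 4, a variant of Kerov's diagrams \cite{Kerov}, is taken from \cite{Sergeev}, as is the plan of proving 3) through leading terms. The idea of obtaining dual numbers by degenerating a diagonalisable family is that of \cite{Special}, where the parameter is $p_0$. Twists of quasi-invariants by powers of the variables occur, in another setting, in \cite{BEF}. Our changes of order imitate odd reflections for Lie superalgebras and the Gindikin--Karpelevich reduction to rank one.

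In Section 2 we show that the integrals act on quasi-invariants and on their twists. Section 3 reduces the spectral decomposition to a count of weights. This count is made in Section 4 and gives parts 1) and 2). Parts 3) and 4) are proved in Sections 5 and 6.

\section{Quasi-invariants and their twists}

Let $\tilde\Lambda\subset\Lambda$ be the subalgebra generated by the deformed power sums. Note that $p_0=n+m/k$ is a constant.

\begin{lemma}\label{sums}
The algebra $\mathcal D$ preserves $\tilde\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the span of the vectors $(fx_1^l,\dots,fx_N^l)$ with $f\in\tilde\Lambda$ and $l\in\mathbb Z$. The map $g\mapsto\sum\kappa_i^{-1}g_i$ sends $\mathcal M$ to $\tilde\Lambda$, so it suffices to show that $L\mathcal M\subset\mathcal M$.

We have $(L(fg))_i=f(Lg)_i+(\partial_if)g_i$. The space $\mathcal M$ is closed under componentwise multiplication, and it contains $(\partial_1f,\dots,\partial_Nf)$ because $\partial_ip_l=lx_i^l$. So we may assume that $g_i=x_i^l$. The Laurent polynomial $h(x,y)=x(x^l-y^l)/(x-y)$ satisfies $h(x,x)=lx^l$. Since $\kappa_i+w_i=1+k$ for all $i$,
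$$
(Lg)_i=(1+k)\,l\,x_i^l-k\sum_{j=1}^N\kappa_j^{-1}h(x_i,x_j).
$$
A monomial $x^cy^d$ of $h$ contributes $x_i^cp_d$ to the sum, so $Lg\in\mathcal M$.
\end{proof}

\begin{proposition}\label{stable}
The algebra $\mathcal D$ preserves $\Lambda$.
\end{proposition}

\begin{proof}
Let $f\in\Lambda$ and $D\in\mathcal D$. Then $Df$ is an $S_n\times S_m$-invariant rational function on $(\mathbb C^*)^N$ whose poles can lie only on the hyperplanes $x_i=x_j$. Fix $i<j$ and a point $x^0\in(\mathbb C^*)^N$ at which $x_i=x_j$ is the only coincidence of coordinates. Put
$$
z_l=\log(x_l/x_l^0),\qquad t=z_i-z_j,\qquad c=\kappa_i^{-1}z_i+\kappa_j^{-1}z_j .
$$
Then $t$, $c$ and the $z_l$ with $l\ne i,j$ are local coordinates, and in them $\partial_i-\partial_j=(\kappa_i+\kappa_j)\,\partial/\partial t$. We define an algebra $Q$ of formal power series in these coordinates. If $i,j$ have the same parity, $Q$ consists of the series even in $t$. Otherwise it consists of the series with no terms of degree one in $t$. The Taylor series of every element of $\Lambda$ lies in $Q$.

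We claim that $\tilde\Lambda$ is dense in $Q$ for the usual topology on formal series. For any polynomial $\varphi$ in one variable we have $\sum_l\kappa_l^{-1}\varphi(x_l)\in\tilde\Lambda$, and the jets of $\varphi$ at the $N-1$ distinct points $x^0_l$ can be prescribed to any order. So the closure of $\tilde\Lambda$ contains the $z_l$ with $l\ne i,j$, and also
$$
\sigma_d=\kappa_i^{-1}z_i^d+\kappa_j^{-1}z_j^d,\qquad d=1,2,3.
$$
Here $\sigma_1=c$, and $\sigma_2,\sigma_3$ are forms in $c,t$ which belong to $Q$. On the line $c=0$ we have $\sigma_d=\kappa_i^{-1}\bigl(1-(-\kappa_j/\kappa_i)^{d-1}\bigr)z_i^d$. As $k\ne\pm1$, the monomial $t^2$ occurs in $\sigma_2$, and $t^3$ occurs in $\sigma_3$ when the parities differ. Hence the closure contains $t^2$ and, when the parities differ, $t^3$. This proves the claim.

For large $\nu$ the operator $t^\nu D$ has regular coefficients at $x^0$, so it is continuous on formal series. By Lemma \ref{sums} it maps $\tilde\Lambda$ into the closed subspace $t^\nu Q$, and therefore it maps $Q$ into $t^\nu Q$. Thus $Df\in Q$. So $Df$ has no pole along $x_i=x_j$, and it satisfies \eqref{quasi} if $i\le n<j$.
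\end{proof}

Now let $s$ be an indeterminate and $X=x_1\cdots x_n$. For $D\in\mathcal D$ let $D^{(s)}=X^{-s}DX^s$ be the operator obtained by replacing $\partial_i$ with $\partial_i+s$ for all even $i$.

\begin{definition}
The space $\Lambda_s$ of \emph{twisted quasi-invariants} consists of the $S_n\times S_m$-invariant Laurent polynomials $f$ over $\mathbb C(s)$ such that
\begin{equation}\label{twisted}
(\partial_i-\partial_j+s)f=0\quad\text{on } x_i=x_j,\qquad i\le n<j.
\end{equation}
\end{definition}

\begin{corollary}\label{twist}
The operators $D^{(s)}$ preserve $\Lambda_s$, and also the set of its elements with coefficients in $\mathbb C[s]$.
\end{corollary}

\begin{proof}
Let $f\in\Lambda_s$ have coefficients in $\mathbb C[s]$. For every integer value of $s$ we have $X^sf\in\Lambda$, and so $X^sD^{(s)}f=D(X^sf)\in\Lambda$. Thus $D^{(s)}f$ is an invariant Laurent polynomial satisfying \eqref{twisted} for every integer $s$. It depends polynomially on $s$, so by interpolation the same holds identically in $s$.
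\end{proof}

We regard $\Lambda_s$ as a $\mathcal D$-module in this way, and write $Df$ for $D^{(s)}f$.

\section{Leading terms and spectral decomposition}

In this section $s$ is either the indeterminate or $0$. In the second case $\Lambda_s$ means $\Lambda$ and the ground field is $\mathbb C$.

By an \emph{order} we mean a translation-invariant total order $\succ$ on $\mathbb Z^N$. An order defines the leading term of a non-zero Laurent polynomial and, by division, of a non-zero rational function. For $\mu\in\mathbb Z^N$ put
$$
e_i=e_i(\mu)=\kappa_i\mu_i+\sum_{j:\ \varepsilon_j\succ\varepsilon_i}w_j,
$$
$$
A_\mu(u)=\prod_{i\le n}\frac{u-e_i}{u-e_i-k},\qquad B_\mu(u)=\prod_{i>n}\frac{u-e_i}{u-e_i-1}.
$$
We collect the integrals into a series in $u^{-1}$, whose coefficients generate $\mathcal D$:
$$
T(u)=1+k\sum_{q\ge0}\mathcal L_q\,(u-kn-m)^{-q-1}.
$$

\begin{lemma}\label{lead}
For every order and every $\mu\in\mathbb Z^N$ there is a character $\theta^s_\mu$ of $\mathcal D$ such that
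$$
Df=\theta^s_\mu(D)\,x^\mu+\text{lower terms}
$$
for all $D\in\mathcal D$ and all $f\in\Lambda_s$ with leading term $x^\mu$. It is given by
\begin{equation}\label{char}
\theta^s_\mu(T(u))=A_\mu(u-s)\,B_\mu(u).
\end{equation}
\end{lemma}

\begin{proof}
Consider the rational functions with leading exponent $\preceq\mu$, modulo those with leading exponent $\prec\mu$. This is a one-dimensional space. On it $\partial_i$ acts as $\kappa_i\mu_i$, and $x_i/(x_i-x_j)$ acts as $1$ if $\varepsilon_i\succ\varepsilon_j$ and as $0$ otherwise. This defines $\theta^s_\mu$. The twist only adds $s$ to $\mu_i$, and hence to $e_i$, for even $i$. So it is enough to compute with $s=0$.

Renumber the indices so that $\varepsilon_1\succ\dots\succ\varepsilon_N$. Then $L$ becomes the numerical matrix $\bar L$ given by
$$
(\bar Lg)_i=\kappa_i\mu_ig_i-\sum_{j>i}w_j(g_i-g_j).
$$
Let $g$ solve $(u-kn-m-\bar L)g=(1,\dots,1)$, and put $S_i=1+\sum_{j\ge i}w_jg_j$. The required value is $S_1$, and $S_{N+1}=1$. Since $kn+m=\sum w_j$, the $i$-th equation reads $(u-e_i-w_i)g_i=S_{i+1}$. Therefore $S_i=S_{i+1}(u-e_i)/(u-e_i-w_i)$, which gives \eqref{char}.
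\end{proof}

\begin{proposition}\label{dec}
Fix an order, and let $M$ be a submodule of $\Lambda_s$. Then $M$ is the direct sum of its generalised eigenspaces $M(\theta)$. The leading exponents of elements of $M(\theta)$ are exactly those leading exponents $\mu$ of elements of $M$ for which $\theta^s_\mu=\theta$. If there are finitely many of them, their number is $\dim M(\theta)$.
\end{proposition}

\begin{proof}
Any real linear function on $\mathbb Z^N$ defines an order, if ties are broken lexicographically. So Lemma \ref{lead} shows that the Newton polytope of $Df$ lies in that of $f$. Hence $M$ is a union of finite-dimensional submodules. Each of them has a basis with distinct leading exponents, and in this basis $\mathcal D$ is triangular. Since $\mathcal D$ is commutative, we obtain the decomposition.

If an element of $M(\theta)$ has leading exponent $\mu$, then $\theta=\theta^s_\mu$ by Lemma \ref{lead}. So the non-zero components of any $f\in M$ have distinct leading exponents, and the greatest of these is the leading exponent of $f$. This proves the second statement. The third follows by Gaussian elimination.
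\end{proof}

The \emph{standard} order is the lexicographic one, and we use it unless another is named. For this order $\theta_\lambda=\theta^0_\lambda$ is the Harish-Chandra character used in \cite{Sergeev}.

\begin{corollary}\label{count}
The leading exponents of elements of $\Lambda_s$ are exactly the dominant weights. So $\dim\Lambda_s(\theta)$ is the number of dominant $\lambda$ with $\theta^s_\lambda=\theta$, provided this number is finite.
\end{corollary}

\begin{proof}
A leading exponent is dominant by symmetry. Conversely, let $\lambda$ be dominant. Multiply the sum of the monomials in the $S_n\times S_m$-orbit of $x^\lambda$ by $\prod_{i\le n<j}(1-x_j/x_i)^2$. The product lies in $\Lambda_s$ and has leading term $x^\lambda$.
\end{proof}

Call an order \emph{admissible} if $\varepsilon_1\succ\dots\succ\varepsilon_n$ and $\varepsilon_{n+1}\succ\dots\succ\varepsilon_N$. For such an order put
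$$
\lambda^\succ=\lambda-\sum_{\alpha\in R_1^+,\ \alpha\prec0}\alpha .
$$

\begin{lemma}\label{change}
The numbers $e_i(\lambda^\succ)$ for an admissible order $\succ$ equal the numbers $e_i(\lambda)$ for the standard order. In particular, they define the same character.
\end{lemma}

\begin{proof}
Each pair $i\le n<j$ with $\varepsilon_j\succ\varepsilon_i$ adds $w_j=1$ to $e_i$ and removes $w_i=k$ from $e_j$. Subtracting $\varepsilon_i-\varepsilon_j$ from the weight cancels both changes.
\end{proof}

The \emph{opposite} order is the lexicographic order for the sequence of variables $x_{n+1},\dots,x_N,x_1,\dots,x_n$. For it $\lambda^\succ$ equals
$$
\lambda^{op}=(a_1-m,\dots,a_n-m\mid b_1+n,\dots,b_m+n).
$$

\section{Equivalence classes of weights}

Two dominant weights $\lambda,\lambda'$ are \emph{equivalent} if $\theta_\lambda=\theta_{\lambda'}$, that is, if $A_\lambda B_\lambda=A_{\lambda'}B_{\lambda'}$. For $\lambda=(a\mid b)$ we have
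$$
e_i=a_i+k(i-1),\qquad e_{n+j}=j-1+k(b_j+n).
$$
Substituting the formula for $\rho$, we find that for $\alpha=\varepsilon_i-\varepsilon_{n+j}\in R_1^+$
\begin{equation}\label{lpm}
l^-_\alpha(\lambda)=(e_i+k)-e_{n+j},\qquad l^+_\alpha(\lambda)=e_i-(e_{n+j}+1).
\end{equation}

As $k\notin\mathbb Q$, we may identify a point $(\xi,\eta)\in\mathbb Z^2$ with the number $\xi+k\eta$. A \emph{path} is a lattice path, infinite in both directions, made of right steps $v\to v+1$ and down steps $v\to v-k$. We attach two paths to $\lambda$:
\begin{itemize}
\item $\Gamma$ is the path whose only down steps are $e_i+k\to e_i$, $1\le i\le n$. It begins along the line $\eta=n$ and ends along $\eta=0$.
\item $\hat\Gamma$ is the path whose only right steps are $e_{n+j}\to e_{n+j}+1$, $1\le j\le m$. It begins along $\xi=0$ and ends along $\xi=m$.
\end{itemize}
Every pair of paths which begin and end in this way comes from a unique dominant weight.

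\begin{lemma}\label{steps}
Two dominant weights are equivalent if and only if the steps of $\Gamma$ and $\hat\Gamma$, taken together, form the same multiset for both.
\end{lemma}

\begin{proof}
For any path and any point $v$, the two numbers
\begin{gather*}
\#\{\text{down steps ending at }v\}-\#\{\text{down steps starting at }v\},\\
\#\{\text{right steps starting at }v\}-\#\{\text{right steps ending at }v\}
\end{gather*}
are equal, because a path leaves every point that it enters. The order of $A_\lambda$ at $v$ is the first number for $\Gamma$, and the order of $B_\lambda$ is the second number for $\hat\Gamma$. So the order of $A_\lambda B_\lambda$ at $v$ is given by either expression, applied to the whole multiset. As $A_\lambda B_\lambda$ equals $1$ at infinity, the multiset determines it.

Conversely, suppose that two weights are equivalent. The difference of their multisets is a finitely supported function on steps. By the two expressions above, it is constant along every vertical line and along every horizontal line. Hence it is zero.
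\end{proof}

A path meets each diagonal $\xi-\eta=d$, $d\in\mathbb Z$, exactly once. Let $h(d)$ be the $\xi$-coordinate of $\hat\Gamma$ on this diagonal minus that of $\Gamma$. Then
$$
|h(d+1)-h(d)|\le1,\qquad h(d)>0\ \text{ for } d\ll0,\qquad h(d)<0\ \text{ for } d\gg0 .
$$

\begin{definition}
A \emph{loop} is the pair of arcs of $\Gamma$ and $\hat\Gamma$ between two consecutive zeros of $h$ which differ by at least $2$. It is \emph{positive} or \emph{negative} according to the sign of $h$ between these zeros. To \emph{reverse} a loop is to exchange its two arcs between $\Gamma$ and $\hat\Gamma$. This changes its sign.
\end{definition}

\begin{thm}\label{classes}
Let $\lambda$ be a dominant weight.

$1)$ The weights equivalent to $\lambda$ are exactly those obtained by reversing an arbitrary set of its loops.

$2)$ The number of $\alpha\in R_1^+$ with $l^-_\alpha(\lambda)=0$ is the number of positive loops. The number with $l^+_\alpha(\lambda)=0$ is the number of negative loops.
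\end{thm}

\begin{proof}
Reversing a loop preserves the multiset of steps. Conversely, the multiset determines the unordered pair of points of $\Gamma$ and $\hat\Gamma$ on every diagonal, and hence $|h|$. The sign of $h$ is constant on every interval without zeros, and it is prescribed on the two infinite ones. So only the signs of the loops can vary, and Lemma \ref{steps} gives 1).

Let $\alpha=\varepsilon_i-\varepsilon_{n+j}$. By \eqref{lpm}, $l^-_\alpha(\lambda)=0$ means that the down step $e_i+k\to e_i$ of $\Gamma$ and the right step $e_{n+j}\to e_{n+j}+1$ of $\hat\Gamma$ start at the same point. Such points are the places where $h$ passes from $0$ to $1$, that is, the initial points of positive loops. Likewise $l^+_\alpha(\lambda)=0$ means that these two steps end at the same point. Such points are the places where $h$ passes from $-1$ to $0$, that is, the final points of negative loops.
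\end{proof}

\begin{proof}[Proof of parts $1)$ and $2)$ of Theorem \ref{main}]
By Theorem \ref{classes}, every equivalence class contains exactly one regular weight $\chi$, namely the one whose loops are all positive. The class has $2^r$ elements, where $r$ is the number of $\alpha$ with $l^-_\alpha(\chi)=0$. It remains to apply Propositions \ref{stable} and \ref{dec} and Corollary \ref{count}.
\end{proof}

\section{Generation by deformed power sums}

\begin{proof}[Proof of part $3)$ of Theorem \ref{main}]
By Lemma \ref{sums}, $\tilde\Lambda$ is a submodule of $\Lambda$. It is enough to show that every dominant weight is the leading exponent of an element of $\tilde\Lambda$. Indeed, by Proposition \ref{dec} the generalised eigenspaces of $\tilde\Lambda$ and $\Lambda$ then have the same finite dimensions. Note that the leading exponents of $\tilde\Lambda$ are closed under addition.

Consider the series
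$$
F_\pm(t)=\prod_{i=1}^N(1+tx_i^{\pm1})^{1/\kappa_i}=\exp\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,p_{\pm l}\,t^l .
$$
The coefficients of $F_\pm$ and of $F_\pm^k$ lie in $\tilde\Lambda$. For $i\le n$ the coefficient of $t^i$ in $F_+$ has leading term $x_1\cdots x_i$. For $j\le m$ the coefficient of $t^j$ in $F_-^k$ has leading term $(x_{N-j+1}\cdots x_N)^{-1}$. So every dominant weight $(a\mid b)$ with all $a_i\ge0$ and all $b_j\le0$ is a leading exponent of $\tilde\Lambda$. Any dominant weight is the sum of such a weight and a non-negative integer multiple of
$$
\gamma=(-1,\dots,-1\mid1,\dots,1).
$$
It remains to obtain $\gamma$.

In the opposite order, the coefficient of $t^n$ in $F_-$ has leading term $(x_1\cdots x_n)^{-1}$, and the coefficient of $t^m$ in $F_+^k$ has leading term $x_{n+1}\cdots x_N$. So $\gamma^{op}$ is a leading exponent of $\tilde\Lambda$ in that order. By Lemma \ref{change} and Proposition \ref{dec} there is a non-zero element of $\tilde\Lambda(\theta_\gamma)$. Its leading exponent in the standard order is a dominant weight equivalent to $\gamma$. But
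$$
l^-_\alpha(\gamma)=-j-k(n-i+1),\qquad l^+_\alpha(\gamma)=-j-1-k(n-i+2)
$$
for $\alpha=\varepsilon_i-\varepsilon_{n+j}$, and these numbers are non-zero. So $\gamma$ has no loops and is equivalent only to itself.
\end{proof}

\section{The action on a generalised eigenspace}

In this section $s$ is the indeterminate.

\begin{proposition}\label{coef}
For every dominant $\lambda$ there is a unique joint eigenfunction $P_\lambda\in\Lambda_s$ with leading term $x^\lambda$. Its coefficient at $x^{\lambda^{op}}$ is
\begin{equation}\label{product}
(-1)^{nm}\prod_{\alpha\in R_1^+}\frac{s+l^-_\alpha(\lambda)}{s+l^+_\alpha(\lambda)} .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for any admissible order, $\theta^s_\mu$ determines $\mu$. The zeros and poles of the two factors in \eqref{char} lie in $s+\mathbb C$ and in $\mathbb C$ respectively, so $\theta^s_\mu$ determines both $A_\mu$ and $B_\mu$. We have $A_\mu(u)=F(u)/F(u-k)$ with $F(u)=\prod_{i\le n}(u-e_i)$. This ratio determines $F$, because a periodic rational function is constant. Moreover $e_i\in k(i-1)+\mathbb Z$, and these cosets are distinct, so each $e_i$ with $i\le n$ is determined. The same argument applies to $B_\mu$ and $e_{n+j}\in j-1+k\mathbb Z$.

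By Corollary \ref{count}, the generalised eigenspaces of $\Lambda_s$ are therefore lines, which gives $P_\lambda$. By Lemmas \ref{lead} and \ref{change}, the leading exponent of $P_\lambda$ in any admissible order $\succ$ is $\lambda^\succ$. Write $P_\lambda=\sum c_\mu x^\mu$.

Pass from the sequence $\varepsilon_1,\dots,\varepsilon_N$ to $\varepsilon_{n+1},\dots,\varepsilon_N,\varepsilon_1,\dots,\varepsilon_n$ by $nm$ transpositions of neighbours, one for each positive odd root. Consider the transposition for $\alpha=\varepsilon_i-\varepsilon_{n+j}$. Choose a real linear function $\ell$ on $\mathbb Z^N$ with kernel $\mathbb Z\alpha$ which decreases along the current sequence, apart from the tie $\ell(\varepsilon_i)=\ell(\varepsilon_{n+j})$. Breaking ties in the two possible ways gives two admissible orders, one with $\alpha\succ0$ and one with $\alpha\prec0$. If $\mu=\lambda^\succ$ for the first of them, then the leading exponents of $P_\lambda$ in these orders are $\mu$ and $\mu-\alpha$.

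The exponents of $P_\lambda$ on which $\ell$ is maximal lie on a line parallel to $\alpha$, and the two extreme ones are $\mu$ and $\mu-\alpha$. So the part of $P_\lambda$ of highest $\ell$-degree is
$$
c_\mu x^\mu+c_{\mu-\alpha}x^{\mu-\alpha}.
$$
Since $x_i-x_{n+j}$ is $\ell$-homogeneous, this part itself satisfies condition \eqref{twisted} on $x_i=x_{n+j}$. That is,
$$
\bigl(s+(\mu,\alpha)\bigr)c_\mu+\bigl(s+(\mu-\alpha,\alpha)\bigr)c_{\mu-\alpha}=0 .
$$
In the first order $\varepsilon_i$ immediately precedes $\varepsilon_{n+j}$, so $(\mu,\alpha)=e_i(\mu)+k-e_{n+j}(\mu)$. By Lemma \ref{change} and \eqref{lpm} this equals $l^-_\alpha(\lambda)$, and then $(\mu-\alpha,\alpha)=l^+_\alpha(\lambda)$. Multiplying the ratios $c_{\mu-\alpha}/c_\mu$ over all the transpositions gives \eqref{product}.
\end{proof}

Fix a regular weight $\chi$ and number its loops $1,\dots,r$ in the direction of the paths. For $J\subset\{1,\dots,r\}$ let $\chi_J$ be the weight obtained by reversing the loops in $J$. Reversing the $t$-th loop multiplies $A_\chi$ by the rational function
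$$
G_t(u)=\prod_{v\to v'}\frac{u-v'}{u-v}\ \Big/\ \prod_{\bar v\to\bar v'}\frac{u-\bar v'}{u-\bar v}.
$$
Here $v\to v'$ runs over the down steps of $\hat\Gamma$ in this loop, and $\bar v\to\bar v'$ runs over those of $\Gamma$. The product $AB$ is constant on the equivalence class, so
\begin{equation}\label{G}
A_{\chi_J}=A_\chi\prod_{t\in J}G_t,\qquad B_{\chi_J}=B_\chi\prod_{t\in J}G_t^{-1}.
\end{equation}

\begin{lemma}\label{indep}
The functions $G_t'/G_t$, $1\le t\le r$, are linearly independent over $\mathbb C$.
\end{lemma}

\begin{proof}
At the initial point of the $t$-th loop, $\Gamma$ steps down and $\hat\Gamma$ steps right. So $G_t$ has a simple zero there. The later loops do not contain this point, so the later functions have neither a zero nor a pole there. Hence the residues of the functions $G_t'/G_t$ at the $r$ initial points form a triangular matrix with $1$ on the diagonal.
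\end{proof}

The next theorem is a more explicit form of part 4) of Theorem \ref{main}.

\begin{thm}\label{action}
The image of $\mathcal D$ in $\operatorname{End}\Lambda(\chi)$ is generated by operators $\bar E_1,\dots,\bar E_r$ with $\bar E_t^2=0$, and on $\Lambda(\chi)$
\begin{equation}\label{explicit}
T(u)=A_\chi(u)B_\chi(u)\prod_{t=1}^r\Bigl(1-\bar E_t\,\frac{G_t'(u)}{G_t(u)}\Bigr).
\end{equation}
These operators make $\Lambda(\chi)$ a free module of rank one over $\mathbb C[\varepsilon]^{\otimes r}$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Lambda(\chi)$ as a limit.} Let $\mathcal O\subset\mathbb C(s)$ be the ring of functions regular at $s=0$. Let $U$ be the span over $\mathbb C(s)$ of the $2^r$ eigenfunctions $P_{\chi_J}$, and let $M\subset U$ consist of the elements with all coefficients in $\mathcal O$. Only finitely many monomials occur in $U$, and $M$ spans $U$. So $M$ is a free $\mathcal O$-module of rank $2^r$. By Corollary \ref{twist} it is stable under $\mathcal D$.

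Setting $s=0$ gives a homomorphism of $\mathcal D$-modules $M\to\Lambda$ with kernel $sM$. For $D\in\mathcal D$ the operator $\prod_J\bigl(D-\theta^s_{\chi_J}(D)\bigr)$ annihilates $M$, so $(D-\theta_\chi(D))^{2^r}$ annihilates the image. Thus the image lies in $\Lambda(\chi)$, and comparing dimensions we get
$$
M/sM\cong\Lambda(\chi).
$$

\emph{Step 2: the generators.} Define commuting operators $E_1,\dots,E_r$ on $U$ by
$$
E_tP_{\chi_J}=\begin{cases}sP_{\chi_J},& t\in J,\\ 0,& t\notin J.\end{cases}
$$
Then $E_t^2=sE_t$. By \eqref{char} and \eqref{G}, we have on $U$ the following identity of series in $u^{-1}$:
\begin{equation}\label{log}
\log T(u)=\log\bigl(A_\chi(u-s)B_\chi(u)\bigr)+\sum_{t=1}^rE_tH_t(u),
\end{equation}
where
$$
H_t(u)=\frac{\log G_t(u-s)-\log G_t(u)}{s}.
$$
The coefficients of $H_t$ are polynomials in $s$, and $H_t=-G_t'/G_t$ at $s=0$. By Lemma \ref{indep}, there are $r$ powers of $u^{-1}$ whose coefficients in $H_1,\dots,H_r$ form a matrix invertible over $\mathcal O$. Comparing these coefficients in \eqref{log}, we see that each $E_t$ is an $\mathcal O$-linear combination of operators from $\mathcal D$.

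So $E_t$ preserves $M$ and induces an operator $\bar E_t$ on $\Lambda(\chi)$. This operator lies in the image of $\mathcal D$, and $\bar E_t^2=0$. Setting $s=0$ in \eqref{log} and exponentiating gives \eqref{explicit}. This formula shows that the $\bar E_t$ generate the image.

\emph{Step 3: the product of the generators is non-zero.} Let $\lambda=\chi_{\{1,\dots,r\}}$. Reversing a positive loop moves some down steps of $\Gamma$ to the right and fixes the others, so it increases the weight in the standard order. Hence $\lambda$ is the greatest weight in its class, and $x^\lambda$ occurs in none of the other $P_{\chi_J}$.

By Proposition \ref{dec} and Corollary \ref{count}, $\Lambda(\chi)$ contains an element $\bar f$ with leading term $x^\lambda$. Lift it to $f\in M$. The coefficient $c$ of $P_\lambda$ in $f$ equals the coefficient of $x^\lambda$ in $f$, so $c\in\mathcal O$ and $c(0)=1$. We have
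$$
E_1\cdots E_rf=c\,s^rP_\lambda .
$$
All $r$ loops of $\lambda$ are negative. By Theorem \ref{classes}, exactly $r$ of the numbers $l^+_\alpha(\lambda)$ vanish, and none of the $l^-_\alpha(\lambda)$ does. So the coefficient \eqref{product} of $P_\lambda$ has a pole of order exactly $r$ at $s=0$. Therefore $\bar E_1\cdots\bar E_r\bar f\ne0$.

Every non-zero ideal of $\mathbb C[\varepsilon]^{\otimes r}$ contains $\varepsilon\otimes\dots\otimes\varepsilon$. So the annihilator of $\bar f$ in this algebra is zero. As $\dim\Lambda(\chi)=2^r$, the vector $\bar f$ generates $\Lambda(\chi)$ freely. In particular the action is faithful, and the image of $\mathcal D$ is isomorphic to $\mathbb C[\varepsilon]^{\otimes r}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}
Let $n=m=1$, $z=x_1/x_2$ and $\chi=(0\mid0)$. There is one loop, and its reversal gives $(1\mid-1)$. We have
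$$
P_{(0\mid0)}=1-\frac{s}{s-1-k}\,z^{-1},\qquad P_{(1\mid-1)}=z-\frac{s+1+k}{s}.
$$
The combination $P_{(1\mid-1)}+\frac{s+1+k}{s}P_{(0\mid0)}$ is regular at $s=0$, with value $z+z^{-1}$. So $\Lambda(\chi)$ has the basis $1,\ z+z^{-1}$, and $\bar E_1(z+z^{-1})=-(1+k)$. Formula \eqref{explicit} gives $\mathcal L_2=2\bar E_1$, in agreement with the direct calculation $\mathcal L_2(z+z^{-1})=-2(1+k)$.
\end{example}

\section{Concluding remarks}

In \cite{Special} the transcendence of $k$ enters through a determinant made of power sums of the contents of $r$ skew diagrams. Lemma \ref{indep} plays the role of that determinant here. It uses all the coefficients of the generating series at once, so it needs only the fact that distinct lattice points give distinct numbers $\xi+k\eta$.

For rational $k$ this fact fails, and the description of the equivalence classes in Section 4 no longer applies. It would be interesting to know whether the twist still computes the finite-dimensional generalised eigenspaces at $k=-\frac12$, where they correspond to projective modules over $\mathfrak{gl}(n,2m)$ \cite{Symmetric}.

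\end{document}
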